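\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nrm}[1]{\lVert #1\rVert}

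\begin{document}

\title{$H^\infty$-calculus for the Dirichlet Laplacian on rough cones and on domains with Hardy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on any open set satisfying Hardy's inequality, the Dirichlet Laplacian has a bounded $H^\infty$-calculus of angle zero on a weighted $L^p$-space if and only if the heat semigroup is bounded on that space. The weights include all products of powers of distances to parts of the boundary. For cones and wedges over such sets we determine the exact range of the weight at the vertex and show that it is independent of the weight at the lateral boundary. For $C^1$-cones both ranges are explicit. We also describe the domain of the operator on cones for all admissible weights. This extends, and in part corrects, a theorem of Cioica-Licht, Lorist and Werner on $C^2$-cones.
\end{abstract}

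\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the functional calculus of the Dirichlet Laplacian on weighted $L^p$-spaces over non-smooth domains. A bounded $H^\infty$-calculus yields deterministic and stochastic maximal regularity \cite{KW,NVW}, and weights make these tools available when solutions are singular at the boundary. For powers of the distance to the boundary, the calculus has been established on bounded $C^2$-domains in \cite{LV}, and on bounded $C^1$-domains, for a smaller range of powers, in \cite{LLRV}. The most recent results on the half-space are in \cite{Roo}.

Cioica-Licht, Lorist and Werner \cite{CLW} considered cones and mixed weights,
\[
\calD:=\{r\omega\colon r>0,\ \omega\in\Omega\},\qquad w_{\gamma,\nu}(x):=|x|^{\nu-\gamma}\rho_\calD(x)^\gamma,
\]
where $\Omega\subsetneq S^{d-1}$ is a domain, $d\ge2$, and $\rho_G$ denotes the distance to $\partial G$. These weights come from the theory of stochastic PDEs on cones \cite{KLS}. Let $\lambda_1\le\lambda_2\le\dots$ be the Dirichlet eigenvalues of $\Omega$, let $(\phi_n)$ be real orthonormal eigenfunctions, and put
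\[
\lambda_n^*:=-\tfrac{d-2}2+\sqrt{\lambda_n+\tfrac{(d-2)^2}4}.
\]
If $\Omega$ has a $C^2$-boundary, \cite[Theorem 4.7]{CLW} gives a bounded $H^\infty$-calculus on $L^p(\calD,w_{\gamma,\nu})$ for $-1-p<\gamma<2p-1$ and
\begin{equation}\label{eq:nu}
-\lambda_1^*p-d<\nu<(d+\lambda_1^*)p-d.
\end{equation}
Their main theorem asserts in addition that the domain of the operator is a Kondratiev-type Sobolev space, provided that $\gamma>-1$, $\gamma\ne p-1$ and $\nu\ne(2-\lambda_n^*)p-d$ for all $n$. The calculus is derived from precise heat kernel bounds near the boundary.

Our main result needs no such bounds, and it applies to far more than cones. The only geometric assumption is Hardy's inequality
\begin{equation}\label{eq:Hardy}
\int_G|u|^2\rho_G^{-2}\le C\int_G|\nabla u|^2,\qquad u\in C_c^\infty(G).
\end{equation}
It holds on Lipschitz domains, on simply connected planar domains, and whenever the complement satisfies a capacity density condition \cite{Anc,Seo}. We call a weight $w$ \emph{tempered} if, for some $C$ and $N$,
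\[
w(x)\le C\Big(1+\frac{|x-y|}{\min\{\rho_G(x),\rho_G(y)\}}\Big)^Nw(y),\qquad x,y\in G.
\]
Every finite product of real powers of distances to subsets of $\partial G$ is tempered. We write $L$ for the negative Dirichlet Laplacian on $L^2(G)$.

\begin{TheoremLetter}\label{thm:A}
Let $G\subsetneq\R^d$ be an open set satisfying \eqref{eq:Hardy}, let $1<p<\infty$, and let $w$ be tempered. The following are equivalent.
\begin{enumerate}[\textup{(i)}]
\item The semigroup $(e^{-tL})_{t\ge0}$ is uniformly bounded on $L^p(G,w)$.
\item $L$ has a bounded $H^\infty$-calculus of angle zero on $L^p(G,w)$.
\item For some $\ell\in\N$, the operator $F(L)$ is bounded on $L^p(G,w)$ with norm at most $C\max_{j\le\ell}\sup_{\lambda>0}|\lambda^jF^{(j)}(\lambda)|$ for all $F\in C^\ell(0,\infty)$.
\end{enumerate}
These properties pass from $w$ to $\rho_G^\sigma w$ for small $|\sigma|$. They always hold for $w=\rho_G^\gamma$ with $-2\le\gamma\le2p-2$.
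\end{TheoremLetter}

Neither Hardy's inequality nor temperedness can be omitted; see Remark~\ref{rem:sharp}. Theorem~\ref{thm:A} reduces the calculus to a question about positive operators, and on cones this question can be answered by separation of variables. Let $I_p(\Omega)$ be the set of $\gamma$ for which the Dirichlet heat semigroup of $\Omega$ is uniformly bounded on $L^p(\Omega,\rho_\Omega^\gamma)$.

\begin{TheoremLetter}\label{thm:B}
Let $1<p<\infty$ and let $\Omega\subsetneq S^{d-1}$ be a domain satisfying \eqref{eq:Hardy}.
\begin{enumerate}[\textup{(i)}]
\item $L$ has a bounded $H^\infty$-calculus of angle zero on $L^p(\calD,w_{\gamma,\nu})$ if and only if $\gamma\in I_p(\Omega)$ and \eqref{eq:nu} holds. The same is true on the wedges $\calD\times\R^k$.
\item $I_p(\Omega)$ is an open interval containing $[-2,2p-2]$.
\item If $\Omega$ is a Lipschitz domain, then
\[
\big(-1-\min\{p,2\},\,\min\{2p-1,3p-3\}\big)\subseteq I_p(\Omega)\subseteq(-1-p,\,2p-1).
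\]
If $\Omega$ is a $C^1$-domain, then $I_p(\Omega)=(-1-p,2p-1)$.
\end{enumerate}
\end{TheoremLetter}

Polyhedral cones, slit cones and cones over fractal domains are thus covered. On every Lipschitz cone the exact range for $p=2$ is $|\gamma|<3$, $|\nu|<d+2\lambda_1^*$.

Theorem~\ref{thm:domain} describes the domain of the operator for all weights in Theorem~\ref{thm:B}(i), including the values of $\gamma$ and $\nu$ excluded in \cite{CLW}. Here we state what it says in the setting of that paper. Let $\dot W^{2,p}_\Dir$ consist of those $u$ with $|x|^{-2}u,\,|x|^{-1}Du,\,D^2u\in L^p(\calD,w_{\gamma,\nu})$ whose trace on $\partial\calD\setminus\{0\}$ vanishes. Fix $\chi\in C_c^\infty([0,\infty))$ with $\chi=1$ near $0$.

\begin{TheoremLetter}\label{thm:C}
Let $\Omega$ be a $C^2$-domain, let $\gamma\in(-1,2p-1)\setminus\{p-1\}$, and let $\nu$ satisfy \eqref{eq:nu}. Put $a:=2-\frac{\nu+d}p$. If $a\ne\lambda_n^*$ for all $n$, the domain of the Dirichlet Laplacian on $L^p(\calD,w_{\gamma,\nu})$ is
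\[
\big(\dot W^{2,p}_\Dir\cap L^p(\calD,w_{\gamma,\nu})\big)\oplus\operatorname{span}\big\{\chi(r)r^{\lambda_n^*}\phi_n(\omega)\colon\lambda_n^*<a\big\}.
\]
If $\nu\le(2-\lambda_1^*)p-d$, the Laplacian with domain $\dot W^{2,p}_\Dir\cap L^p(\calD,w_{\gamma,\nu})$ has empty resolvent set.
\end{TheoremLetter}

Hence \cite[Theorem A]{CLW} is correct for $\nu>(2-\lambda_1^*)p-d$, but for smaller $\nu$ the singular functions must be added to the domain. We discuss this in Remark~\ref{rem:CLW}.

The key to Theorem~\ref{thm:A} is a self-improvement property. If the resolvents $(1+t^2L)^{-1}$ are uniformly bounded, then their part in the layer $\{\rho_G<\delta t\}$ has norm $O(\delta^\eps)$. We prove this with Kac's moment formula and Widman's hole-filling device \cite{Wid}. Outside the layer the weight varies polynomially at scale $t$, so the unweighted kernel estimates of Duong, Ouhabaz and Sikora \cite{DOS} suffice there. A Neumann series of Schur complement type joins the two regions.

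The results have the following consequences for (stochastic) PDEs.
\begin{itemize}
\item By \cite{KW,NVW}, on all the spaces above the heat equation has maximal $L^q$-regularity for $1<q<\infty$, and stochastic maximal $L^q$-regularity for $p\ge2$ and $q>2$.
\item By Theorem~\ref{thm:Poisson}, a weighted a priori estimate for the Poisson equation already implies the calculus, with a weighted Sobolev space as domain.
\end{itemize}

Let us mention further related work. Solvability of elliptic, parabolic and stochastic equations under \eqref{eq:Hardy} has been studied by Kim \cite{Kim} and Seo \cite{Seo}. On inner uniform domains, the heat kernel bounds of \cite{GS} and the weighted multiplier theorem of \cite{DSY} give a calculus for Muckenhoupt weights after a Doob transform. That route is analogous to the one in \cite{CLW} and rests on a boundary Harnack principle, which \eqref{eq:Hardy} does not provide. For abstract semigroups on weighted $L^2$-spaces, a calculus of large angle is obtained in \cite{DKP} under an $A_2$-type condition. Singular functions at a vertex go back to Kondrat'ev \cite{Kon}. The $H^\infty$-calculus on smooth conic manifolds is treated in \cite{CSS,RSS}, and the generation range for inverse-square potentials, which is the radial counterpart of \eqref{eq:nu}, in \cite{MOSS}.

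We do not compute the endpoints of $I_p(\Omega)$ beyond Theorem~\ref{thm:B}(iii), and we do not optimise the order $\ell$.

The paper is organised as follows. Section~\ref{sec:prelim} sets up the framework and contains the estimates away from the boundary. The equivalence in Theorem~\ref{thm:A} is proved in Section~\ref{sec:main}, and its last assertion in Section~\ref{sec:Poisson}, which deals with the Poisson equation. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:cones}.

\medskip
\noindent\textbf{Notation.} We use $\lesssim$ and $\eqsim$ for inequalities up to constants, $p'$ for the conjugate exponent, and $\langle f,g\rangle:=\int fg$. Sectorial operators have dense domain and dense range; for the $H^\infty$-calculus and $R$-sectoriality we follow \cite{HNVW}. Inequalities between operators are understood pointwise on non-negative functions.

\section{Preliminaries}\label{sec:prelim}

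\subsection{The Dirichlet Laplacian and spectral multipliers}
In Sections~\ref{sec:prelim}--\ref{sec:Poisson}, $\calM$ is a Euclidean space or a unit sphere, $|x-y|$ is the distance in $\calM$, and $G\subseteq\calM$ is open. Let $L=L_G$ be the self-adjoint operator associated with the Dirichlet form on $W_0^{1,2}(G)$. Then $e^{-tL}$ is the semigroup of Brownian motion killed on leaving $G$. It is positive, increases with $G$, and satisfies Gaussian upper bounds. We write
\[
S_t:=(1+t^2L)^{-1}=\int_0^\infty e^{-\tau}e^{-t^2\tau L}\dd\tau,\qquad t>0.
\]
By the Gaussian bounds, for $k\in\N$ and $b\ge0$ the symmetric kernel of $S_t^k$ satisfies
\begin{equation}\label{eq:Skernel}
\sup_{t>0}\,\sup_y\int_GS_t^k(x,y)\big(1+|x-y|/t\big)^b\dd x<\infty.
\end{equation}

For $F\in C^\ell(0,\infty)$ put $\nrm F_\ell:=\max_{0\le j\le\ell}\sup_{\lambda>0}|\lambda^jF^{(j)}(\lambda)|$. Fix a smooth $\varphi$ supported in $[\frac14,4]$ with $\sum_{k\in\Z}\varphi(4^k\lambda)=1$ for $\lambda>0$, and set $F_k:=F\,\varphi(4^k\cdot)$.

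We use two results from \cite[Theorem 3.1, Lemmas 4.3 and 4.4]{DOS}, which hold on arbitrary open subsets of doubling spaces. Let $0\le b<\ell-\frac12\dim\calM$. Then $F(L)$ is bounded on $L^p(G)$, $1<p<\infty$, with norm $\lesssim\nrm F_\ell$. Moreover, the symmetric kernel $K_k$ of $F_k(L)$ satisfies
\begin{equation}\label{eq:DOS}
\sup_{k}\,\sup_y\int_G|K_k(x,y)|\big(1+2^{-k}|x-y|\big)^b\dd x\lesssim\nrm F_\ell.
\end{equation}

\subsection{Gauges and tempered weights}
A \emph{gauge} is a $1$-Lipschitz function $h\colon G\to(0,\infty)$ such that
\begin{equation}\label{eq:gauge}
\int_G|u|^2h^{-2}\le C_H\int_G|\nabla u|^2,\qquad u\in W^{1,2}_0(G).
\end{equation}
The main example is $h=\rho_G$. We fix a gauge; in particular, $L$ is injective. A measurable function $m\colon G\to(0,\infty)$ is \emph{tempered of order $N$} if
\[
m(x)\le C\Big(1+\frac{|x-y|}{\min\{h(x),h(y)\}}\Big)^Nm(y),\qquad x,y\in G.
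\]
Products and real powers of tempered functions are tempered. Any $1$-Lipschitz function $g\ge h$ is tempered of order $1$, because $g(x)/g(y)\le1+|x-y|/h(y)$.

From now on $1<p<\infty$, the function $m=w^{1/p}$ is tempered of order $N$, and $\ell>N+\frac12\dim\calM$ is an integer. We put
\[
X:=L^p(G,m^p),\qquad X':=L^{p'}(G,m^{-p'}),\qquad X_\sigma:=L^p(G,(h^\sigma m)^p).
\]
For an operator $T$ on $L^2(G)$, $\nrm T_X\in[0,\infty]$ denotes the best constant in $\nrm{Tf}_X\le C\nrm f_X$, $f\in L^2\cap X$. We call $X$, or $w$, \emph{admissible} if
\[
\sup_{t>0}\nrm{S_t}_X<\infty.
\]
By self-adjointness, $X$ is admissible if and only if $X'$ is. By the Stein--Weiss theorem, admissibility is preserved under interpolation of weighted $L^p$-spaces.

We use the multiplication operators
\[
P_s:=\one_{\{h<s\}},\quad Q_s:=1-P_s,\quad Z_s:=\one_{\{2s\le h\le5s\}},\quad E_j:=\one_{\{2^j\le h<2^{j+1}\}}.
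\]
The space $X$ is the $\ell^p$-sum of the spaces $E_jX$, and $\nrm{E_jTE_i}_{X_\sigma}\eqsim2^{\sigma(j-i)}\nrm{E_jTE_i}_X$. So Young's inequality on $\Z$ gives, for $\sigma>0$,
\begin{equation}\label{eq:blocks}
\nrm T_X\lesssim_\sigma\sup_{i,j}\big(\nrm{E_jTE_i}_{X_\sigma}+\nrm{E_jTE_i}_{X_{-\sigma}}\big).
\end{equation}

\subsection{Estimates away from the boundary}
The next two lemmas do not assume admissibility.

\begin{lemma}\label{lem:int}
The following estimates hold.
\begin{enumerate}[\textup{(i)}]
\item $\nrm{Q_sS_t^kQ_s}_X\lesssim_k(t/s)^N$ for $s\le t$.
\item $\nrm{Z_sS_tQ_{s'}}_X\lesssim t/s'$ for $t\le s\le s'/8$.
\item $\nrm{Q_sF(L)Q_s}_X\lesssim(t/s)^N\nrm F_\ell$ if $s\le t$ and $F=0$ on $(0,\frac14t^{-2}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s\le t$ and $h(x),h(y)\ge s$, then
\begin{equation}\label{eq:ratio}
m(x)/m(y)\lesssim(t/s)^N(1+|x-y|/t)^N.
\end{equation}
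Now (i) follows from \eqref{eq:Skernel} and Schur's test. In (ii) the relevant points satisfy $h\ge t$ and $|x-y|\ge3s'/8$, and we use \eqref{eq:Skernel} with $b=N+1$.

For (iii), partition $\calM$ into sets $C_i\subseteq B(x_i,t)$ such that the balls $C_i^*:=B(x_i,2t)$ have bounded overlap. By \eqref{eq:ratio} and the unweighted bound for $F(L)$, the operator $\sum_i\one_{C_i}Q_sF(L)Q_s\one_{C_i^*}$ satisfies the claimed estimate. The remainder has a kernel dominated by $\sum_{2^k<4t}|K_k(x,y)|\one_{\{|x-y|\ge t\}}$, restricted to $h(x),h(y)\ge s$. Choose $b>N$ in \eqref{eq:DOS}. Then
\[
\int_{|x-y|\ge t}|K_k(x,y)|(1+|x-y|/t)^N\dd x\lesssim(2^k/t)^b\nrm F_\ell,
\]
which is summable over $2^k<4t$. We conclude by \eqref{eq:ratio} and Schur's test.
\end{proof}

\begin{lemma}\label{lem:flux}
Let $s,t>0$ and let $f,g\in L^2(G)$ be non-negative. Suppose that one of them vanishes outside $\{h<s\}$ and the other outside $\{h\ge8s\}$. Then
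\[
\langle S_tf,g\rangle\lesssim(t/s)^2\nrm{Z_sS_tf}_X\nrm{Z_sS_tg}_{X'}.
\]
In particular,
\begin{equation}\label{eq:far}
\nrm{P_sS_tQ_{s'}}_X\lesssim\nrm{S_t}_X\,t/s',\qquad t\le s\le s'/8.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $f,g\neq0$, so that $7s\le\operatorname{diam}\calM$. Put $u:=S_tf$ and $v:=S_tg$. Let $\psi$ be a piecewise linear function of $h$ that changes only on $\{3s\le h\le4s\}$, with $\psi g=g$, $\psi f=0$ and $|\nabla\psi|\le1/s$. Test the equation for $v$ with $\psi u$ and the equation for $u$ with $\psi v$, and subtract. This gives
\[
\langle u,g\rangle=t^2\int_G\nabla\psi\cdot(u\nabla v-v\nabla u).
\]
Cover $\{3s\le h\le4s\}$ by balls $B$ of radius $s/4$ centred in this set, such that the balls $4B$ have bounded overlap. On $4B\cap G$ we have $2s\le h\le5s$, so there $f=g=0$ and $m$ is comparable to a constant. The zero extensions of $u$ and $v$ are therefore non-negative and subharmonic in $4B$. The mean value inequality and Caccioppoli's inequality yield
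\[
\int_B|u\nabla v-v\nabla u|\lesssim\frac{\nrm u_{L^1(4B)}\nrm v_{L^1(4B)}}{s|B|}\lesssim\frac1s\nrm{\one_{4B}u}_X\nrm{\one_{4B}v}_{X'}.
\]
Summing over $B$ with H\"older's inequality proves the first claim. It implies \eqref{eq:far} by Lemma~\ref{lem:int}(ii).
\end{proof}

\section{The Dirichlet Laplacian on domains with Hardy's inequality}\label{sec:main}

The following theorem contains the equivalence and the stability statement of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:main}
In the setting of Section~\ref{sec:prelim}, the following are equivalent.
\begin{enumerate}[\textup{(i)}]
\item $X$ is admissible.
\item $\sup_{t>0}\nrm{e^{-tL}}_X<\infty$.
\item $(e^{-tL})_{t\ge0}$ extends to a $C_0$-semigroup on $X$ whose negative generator $L_X$ is sectorial and has a bounded $H^\infty$-calculus of angle zero.
\item $\nrm{F(L)}_X\lesssim\nrm F_\ell$ for all $F\in C^\ell(0,\infty)$.
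\end{enumerate}
If they hold, then $X_\sigma$ is admissible for all small $|\sigma|$. If $\calM$ is a sphere, they already hold when $\sup_{t\le t_0}\nrm{S_t}_X<\infty$ for some $t_0>0$.
\end{theorem}

We show in Section~\ref{sec:gap} that $P_{\delta t}S_tP_{\delta t}$ has spectral radius less than one for small $\delta$. In Section~\ref{sec:hole} we upgrade this to power decay near the boundary. Section~\ref{sec:single} treats multipliers supported at one frequency, and the frequencies are summed in Section~\ref{sec:proof}.

\begin{remark}\label{rem:sharp}
Both hypotheses are needed. Let $G=\R\times(0,\pi)$, $p=2$ and $w=e^{x_1}$. Conjugation by $e^{x_1/2}$ and Fourier analysis turn $L$ into multiplication by $\xi^2+i\xi-\frac14+n^2$, where $\xi\in\R$ and $n\in\N$. So (ii) holds, but the spectrum is not real and (iii) fails. The function $h=1$ satisfies \eqref{eq:gauge}, but $w$ is not tempered for it. For $h=e^{-|x_1|}$ the weight is tempered, but \eqref{eq:gauge} fails. Removing from $G$ a discrete set so that $\rho_G\le e^{-|x_1|}$ does not change $L$, and gives the second example with $h=\rho_G$.
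\end{remark}

\subsection{A spectral gap near the boundary}\label{sec:gap}

\begin{lemma}\label{lem:gap}
For every $M$ there are $\delta\in(0,1)$ and $C$ with the following property. If $t>0$ and $\nrm{S_t}_X\le M$, then
\[
\sum_{j\ge0}\nrm{P_{\delta t}(S_tP_{\delta t})^j}_X\le C.
\]
\end{lemma}

\begin{proof}
Write $S:=S_t$ and $P:=P_{\delta t}$.

\emph{Step 1: One layer.} Let $s\le t$, $V:=\one_{\{s\le h<2s\}}$ and $k\in\N$. Choose $\theta\in(0,1)$ and $q\in(1,\infty)$ with $\frac1p=\frac\theta2+\frac{1-\theta}q$. By \eqref{eq:gauge},
\[
\nrm{VSV}_{L^2}=\nrm{VS^{1/2}}_{L^2}^2\le4C_H(s/t)^2.
\]
On the other hand, $0\le(VSV)^k\le Q_sS^kQ_s$. By Lemma~\ref{lem:int}(i), this operator has norm $\lesssim_k(t/s)^{N/(1-\theta)}$ on $L^q(G,m^{q/(1-\theta)})$. Stein--Weiss interpolation gives $\nrm{(VSV)^k}_X\lesssim_k(s/t)^{2\theta k-N}$, and hence
\begin{equation}\label{eq:layer}
\nrm{S(VS)^{k+1}}_X=\nrm{S(VSV)^kS}_X\lesssim_kM^2(s/t)^{2\theta k-N}.
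\end{equation}
Fix $k$ with $\theta k\ge N+1$.

\emph{Step 2: Summing the layers.} Let $W$ be Brownian motion on $\calM$ with generator $t^2\Delta$, and let $\zeta$ be its exit time from $G$. For bounded measurable $V\ge0$ and $f\ge0$, the Markov property gives Kac's moment formula
\[
n!\,S(VS)^nf(x)=\int_0^\infty e^{-\tau}\,\E^x\Big[\Big(\int_0^\tau V(W_{\tau'})\dd\tau'\Big)^nf(W_\tau);\ \tau<\zeta\Big]\dd\tau.
\]
For $n\ge1$ the right-hand side is convex in $V$ and homogeneous of degree $n$. Write $P=\sum_{l\ge1}V_l$, where $V_l$ is the layer of Step~1 with $s=2^{-l}\delta t$. Jensen's inequality with the probability weights $c_l:=(2^\theta-1)2^{-l\theta}$ yields
\[
S(PS)^{k+1}\le\sum_{l\ge1}c_l^{-k}S(V_lS)^{k+1}.
\]
By \eqref{eq:layer},
\[
\nrm{S(PS)^{k+1}}_X\lesssim M^2\sum_{l\ge1}2^{l\theta k}(2^{-l}\delta)^{2\theta k-N}\lesssim M^2\delta.
\]
For small $\delta$ we obtain $\nrm{(PSP)^{k+2}}_X\le\frac12$, and the lemma follows.
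\end{proof}

\subsection{Self-improvement}\label{sec:hole}

\begin{proposition}\label{prop:decay}
If $X$ is admissible, there is $\eps\in(0,1)$ such that
\begin{equation}\label{eq:decay}
\nrm{P_sS_\tau}_X+\nrm{S_\tau P_s}_X\lesssim(s/\tau)^\eps,\qquad s,\tau>0.
\end{equation}
Moreover, $X_\sigma$ is admissible for $|\sigma|<\eps/2$.
\end{proposition}

\begin{proof}
Let $M:=\sup_t\nrm{S_t}_X$ and take $\delta$ from Lemma~\ref{lem:gap}. By duality it suffices to treat the first term of \eqref{eq:decay}. Let $0\le f\in L^2\cap X$ with $\nrm f_X=1$, and put $u:=S_\tau f$ and $y(s):=\nrm{P_su}_X\le M$.

\emph{Step 1: Hole filling.} Let $t\le\tau$, $S:=S_t$ and $P:=P_{\delta t}$. The resolvent identity $S_\tau=\frac{t^2}{\tau^2}S+(1-\frac{t^2}{\tau^2})SS_\tau$ gives
\[
Pu\le PSPu+PS(1-P)u+(t/\tau)^2PSf.
\]
Iterating this inequality and using Lemma~\ref{lem:gap}, we find
\[
y(\delta t)\lesssim\nrm{PS(1-P)u}_X+(t/\tau)^2.
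\]
Let $K\ge8$ be a power of $2$. We split
\[
1-P=(P_{Kt}-P_{\delta t})+\sum_{2^i\ge K}Q_{2^it}P_{2^{i+1}t}
\]
and apply \eqref{eq:far} with $s=t$ to the terms of the sum. With $C_1$ independent of $K$, this yields
\[
y(\delta t)\le C_1\big(y(Kt)^p-y(\delta t)^p\big)^{1/p}+R,\qquad R:=C_1\sum_{2^i\ge K}2^{-i}y(2^{i+1}t)+C_1(t/\tau)^2.
\]
Take $p$-th powers and move the term with $y(\delta t)^p$ to the left. We obtain
\begin{equation}\label{eq:hole}
y(\delta t)\le\vartheta\,y(Kt)+2R,\qquad\vartheta^p:=\frac{(2C_1)^p}{1+(2C_1)^p}<1.
\end{equation}

\emph{Step 2: Iteration.} Choose first $K$ large and then $\eps$ small, so that
\[
\vartheta_1:=\vartheta(K/\delta)^\eps+2C_1\sum_{2^i\ge K}2^{-i}(2^{i+1}/\delta)^\eps<1.
\]
For $s_0>0$ let $\Lambda:=\sup_{s\ge s_0}(\tau/s)^\eps y(s)<\infty$. Using $y\le M$ for $s\ge\delta\tau$ and \eqref{eq:hole} for $s=\delta t<\delta\tau$, we get
\[
\Lambda\le\vartheta_1\Lambda+(M+2C_1)\delta^{-\eps}.
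\]
Thus $\Lambda$ is bounded independently of $s_0$, $\tau$ and $f$. This proves \eqref{eq:decay}.

\emph{Step 3: Changing the weight.} We claim that $\nrm{P_sS_tQ_{s'}}_X\lesssim(s/s')^{\eps/2}$ for $s\le s'$ and all $t$. We may assume $s'\ge64s$. Put $\bar s:=\sqrt{ss'}$. If $t\ge\bar s$, the claim follows from \eqref{eq:decay}. If $t<\bar s$, it follows from \eqref{eq:far} with $\bar s$ in place of $s$. Together with the dual estimate, the claim gives
\[
\nrm{E_jS_tE_i}_X\lesssim2^{-\eps|i-j|/2}.
\]
By Young's inequality, $S_t$ is uniformly bounded on $X_\sigma$ for $|\sigma|<\eps/2$.
\end{proof}

\subsection{Multipliers at a single frequency}\label{sec:single}

\begin{lemma}\label{lem:single}
Let $\sigma\ge0$ and suppose that $X$ and $X_{-\sigma}$ are admissible. If $F$ is supported in $[\frac14t^{-2},4t^{-2}]$, then
\[
\nrm{h^{-\sigma}F(L)}_X\lesssim t^{-\sigma}\nrm F_\ell.
\]
\end{lemma}

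\begin{proof}
Write $S:=S_t$, $P:=P_{\delta t}$ and $Q:=1-P$. By \eqref{eq:decay} and \eqref{eq:gauge}, we can fix $\delta\in(0,1)$, independent of $t$, such that $SP$ and $PS$ have norm at most $\frac1{12}$ on $X$, on $X_{-\sigma}$ and on $L^2$.

Put $H_j(\lambda):=(1+t^2\lambda)^jF(\lambda)$. Then $\nrm{H_j}_\ell\lesssim6^j\nrm F_\ell$, and
\[
H_j(L)=SQH_{j+1}(L)+SPH_{j+1}(L)=H_{j+1}(L)QS+H_{j+1}(L)PS.
\]
Iterating the first identity and then the second, we obtain
\[
F(L)=\sum_{i,j\ge0}(SP)^iS\,\big[QH_{i+j+2}(L)Q\big]\,S(PS)^j,
\]
with convergence in the operator norm of $L^2$. By Lemma~\ref{lem:int}(iii) and $Qh^{-\sigma}\le(\delta t)^{-\sigma}$, the bracket maps $X$ to $X_{-\sigma}$ with norm $\lesssim t^{-\sigma}6^{i+j}\nrm F_\ell$. We estimate the factors to its right on $X$ and those to its left on $X_{-\sigma}$, and sum.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

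\begin{proof}[Proof of Theorem~\ref{thm:main}]
The stability statement is part of Proposition~\ref{prop:decay}, and (iii)$\Rightarrow$(ii)$\Rightarrow$(i) is clear.

\emph{(i)$\Rightarrow$(iv).} Let $i,j\in\Z$ and $l:=\min\{i,j\}$, and split $F=F^{\mathrm{hi}}+\sum_{k>l}F_k$. The function $F^{\mathrm{hi}}$ vanishes on $(0,4^{-l-1}]$. Lemma~\ref{lem:int}(iii) with $s=t=2^l$ therefore gives $\nrm{E_jF^{\mathrm{hi}}(L)E_i}_X\lesssim\nrm F_\ell$. By Proposition~\ref{prop:decay} and Lemma~\ref{lem:single}, applied to $X$ and to $X'$, there is $\sigma>0$ with
\[
\nrm{E_lF_k(L)}_X+\nrm{F_k(L)E_l}_X\lesssim2^{-\sigma(k-l)}\nrm F_\ell.
\]
Summing over $k>l$ gives $\sup_{i,j}\nrm{E_jF(L)E_i}_X\lesssim\nrm F_\ell$.

For small $\sigma'>0$ the spaces $X_{\pm\sigma'}$ are admissible too, and $\ell>N+\sigma'+\frac12\dim\calM$. So the last bound also holds on these spaces, and (iv) follows from \eqref{eq:blocks}.

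\emph{(iv)$\Rightarrow$(iii).} The semigroup is bounded on $X$. For $f\in C_c^\infty(G)$ we have $e^{-tL}f-f=\int_0^te^{-sL}\Delta f\dd s$, so it is strongly continuous. As $t\to\infty$, $S_tf$ stays bounded in $X$ and tends to $0$ in $L^2$, hence weakly in $X$. Since $f-S_tf$ lies in the range of $L_X$, this range is dense. By Cauchy's estimates, $\nrm F_\ell$ is controlled by the supremum of $|F|$ on any sector around $(0,\infty)$ on which $F$ is holomorphic. Applying (iv) first to resolvents and then to general $F$ proves (iii).

\emph{The case of a sphere.} Here $h$ is bounded, so $L$ is invertible on $L^2$. Put $S:=S_{t_0}$. By interpolation, $\nrm S_{L^p}<1$. Hence $T:=\sum_{k\ge0}S^k=1+t_0^{-2}L^{-1}$ is bounded on $L^p(G)$. Take $P:=P_{\delta t_0}$ from Lemma~\ref{lem:gap}, and set $Q:=1-P$ and $U:=\sum_{j\ge0}P(SP)^j$. Expand $S^k=(P+Q)S\cdots S(P+Q)$ and sort the terms by the first and last occurrence of $Q$. This gives
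\[
T=U+(1+US)\,QTQ\,(1+SU).
\]
Since $m\eqsim1$ on $\{h\ge\delta t_0\}$, the operator $QTQ$ is bounded on $X$, and hence so is $L^{-1}$. Now $S_t\le t^{-2}L^{-1}$ gives (i).
\end{proof}

\section{The Poisson equation}\label{sec:Poisson}

\begin{theorem}\label{thm:Poisson}
The spaces $X$ and $X_{-2}$ are both admissible if and only if
\begin{equation}\label{eq:Poisson}
\sup_{\mu>0}\nrm{h^{-2}(\mu+L)^{-1}}_X<\infty.
\end{equation}
Suppose that this holds with $G\subsetneq\R^d$ and $h=\rho_G$, and let
\[
H:=\{u\colon\rho_G^{-2}u,\ \rho_G^{-1}Du,\ D^2u\in X\}.
\]
Then $\sfD(L_X)=X\cap H$, and $\Delta\colon H\to X$ is an isomorphism.
\end{theorem}

\begin{proof}
Assume \eqref{eq:Poisson}. Then $\nrm{P_{8t}S_t}_X\le64\nrm{h^{-2}(t^{-2}+L)^{-1}}_X\lesssim1$. Lemma~\ref{lem:int}(i) gives $\nrm{Q_{8t}S_tQ_t}_X\lesssim1$. By Lemma~\ref{lem:flux} with $s=t$,
\[
\nrm{Q_{8t}S_tP_t}_X\lesssim\nrm{P_{8t}S_t}_X\nrm{Q_tS_tQ_t}_{X'}\lesssim1.
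\]
So $X$ is admissible. Taking adjoints shows that \eqref{eq:Poisson} also holds on $(X_{-2})'$. Hence this space, and with it $X_{-2}$, is admissible.

Conversely, let $X$ and $X_{-2}$ be admissible, and let $F(\lambda):=(\mu+\lambda)^{-1}$. Then $\nrm{F_k}_\ell\lesssim4^k$ uniformly in $\mu$. For small $\eps>0$, Proposition~\ref{prop:decay} allows us to apply Lemma~\ref{lem:single} on each of the spaces $X_{\pm\eps}$, with both $\sigma=2+\eps$ and $\sigma=2-\eps$. This gives
\[
\nrm{E_jh^{-2}F_k(L)}_{X_{\pm\eps}}\lesssim2^{-\eps|j-k|}.
\]
Summing over $k$ and using \eqref{eq:blocks} proves \eqref{eq:Poisson}.

Now let $h=\rho_G$. The weight is comparable to a constant on each Whitney ball. Interior $L^p$-estimates therefore give $\nrm u_H\lesssim\nrm{\Delta u}_X+\nrm{\rho_G^{-2}u}_X$, and \eqref{eq:Poisson} yields $\sfD(L_X)\subseteq H$. By a Whitney partition of unity and mollification, $C_c^\infty(G)$ is dense in $H$ and in $X\cap H$. As $L_X$ is closed, $\sfD(L_X)=X\cap H$.

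For $u\in C_c^\infty(G)$ we have $(\mu+L)^{-1}Lu\to u$ in $L^2$ as $\mu\to0$. So \eqref{eq:Poisson} implies $\nrm u_H\lesssim\nrm{\Delta u}_X$, which extends to $H$. Finally, $\Delta H$ contains the dense range of $L_X$.
\end{proof}

The next corollary completes the proof of Theorem~\ref{thm:A}.

\begin{corollary}\label{cor:universal}
The set of $\gamma$ for which $L^p(G,h^\gamma)$ is admissible is an open interval containing $[-2,2p-2]$.
\end{corollary}

\begin{proof}
The set is open by Proposition~\ref{prop:decay} and convex by interpolation. By Theorem~\ref{thm:Poisson}, it suffices to prove \eqref{eq:Poisson} for $w=h^{2p-2}$. This estimate is dual to the same estimate for $p'$, so we may assume $p\ge2$. Let $0\le f\in C_c^\infty(G)$. The function $u:=(\mu+L)^{-1}f$ is non-negative and bounded. As in \cite{Kim,Seo}, we test with $u^{p-1}$ and use \eqref{eq:gauge}:
\[
\int u^ph^{-2}\lesssim\int|\nabla u^{p/2}|^2\lesssim\int fu^{p-1}\le\Big(\int f^ph^{2p-2}\Big)^{1/p}\Big(\int u^ph^{-2}\Big)^{1/p'}.
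\]
The left-hand side is finite, and \eqref{eq:Poisson} follows.
\end{proof}

\section{The Dirichlet Laplacian on conical domains}\label{sec:cones}

Let $\Omega\subsetneq S^{d-1}$ be a domain satisfying \eqref{eq:Hardy}. Since $\rho_\calD(r\omega)\eqsim r\rho_\Omega(\omega)$, the cone $\calD$ satisfies \eqref{eq:Hardy} as well. We use the gauges $\rho_\Omega$ and $\rho_\calD$, for which $\rho_\Omega^\gamma$ and $w_{\gamma,\nu}$ are tempered. By Theorem~\ref{thm:main}, $\gamma\in I_p(\Omega)$ means that $Y:=L^p(\Omega,\rho_\Omega^\gamma)$ is admissible. Up to equivalent norms,
\[
X:=L^p(\calD,w_{\gamma,\nu})=L^p(\R_+,r^{\nu+d-1}\dd r;Y).
\]
We write $X_\circ:=L^p(\R_+,r^{\nu+d-1}\dd r)$ and
\[
\alpha:=\tfrac{d-2}2,\qquad\beta_n:=\lambda_n^*+\alpha=\sqrt{\lambda_n+\alpha^2},\qquad a:=2-\tfrac{\nu+d}p,\qquad\eta:=a+\alpha.
\]
The map $g\mapsto r^{2-a}g$ is an isometry from $X_\circ$ onto $L^p(\R_+,\frac{\mathrm dr}r)$. Condition \eqref{eq:nu} is equivalent to
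\begin{equation}\label{eq:eta}
-\beta_1<\eta<\beta_1+2.
\end{equation}

\subsection{The spherical and the radial part}

\begin{lemma}\label{lem:sphere}
Let $\gamma\in I_p(\Omega)$, and let $B$ be the realisation of $L_\Omega$ on $Y$. Then $B$ is invertible and $\phi_n\in Y\cap Y'$. If $g\in Y$ and $\langle g,\phi_n\rangle=0$ for all $n$, then $g=0$. Moreover, $\nrm{e^{-sB}}_Y\lesssim_\lambda e^{-\lambda s}$ for every $\lambda<\lambda_1$.
\end{lemma}

\begin{proof}
The spectrum of $L_\Omega$ is discrete and positive, so we may modify $F$ off the spectrum in Theorem~\ref{thm:main}(iv). Cutting off $1/\lambda$ and $e^{-s\lambda}$ below $\lambda_1$ gives the invertibility and the growth bound. Likewise, the projection onto each eigenspace is bounded on $Y$ and $Y'$. It maps $C_c^\infty(\Omega)$ onto that eigenspace, so $\phi_n\in Y\cap Y'$.

Finally, $\nrm{\lambda^{-1}(1-\chi(\lambda/k))}_\ell\lesssim1/k$. Hence $B^{-1}$ is the norm limit of finite linear combinations of these projections. If all coefficients of $g$ vanish, then $B^{-1}g=0$.
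\end{proof}

\begin{lemma}\label{lem:transfer}
Let $G\subseteq\R^d$ be an open set containing $A:=\calD\cap\{1<|x|<2\}$. Suppose that $w$ is an admissible weight on $G$ with $w(r\omega)\eqsim\rho_\Omega(\omega)^\gamma$ on $A$. Then $\gamma\in I_p(\Omega)$.
\end{lemma}

\begin{proof}
Let $\psi>0$ be the first Dirichlet eigenfunction of $-r^2\partial_r^2-(d-1)r\partial_r$ on $(1,2)$, with eigenvalue $\kappa>0$. For $\mu\ge1$ and $0\le g\in L^2(\Omega)\cap Y$, put $v:=(\kappa+4\mu+L_\Omega)^{-1}g\ge0$. Then $\psi v\in W_0^{1,2}(A)$, and on $A$
\[
(\mu-\Delta)(\psi v)=r^{-2}\psi g+\mu(1-4r^{-2})\psi v\le r^{-2}\psi g.
\]
By the maximum principle and domain monotonicity, $\psi v\le(\mu+L_G)^{-1}(\one_Ar^{-2}\psi g)$ on $A$. Hence $\nrm v_Y\lesssim\mu^{-1}\nrm g_Y$, and the last assertion of Theorem~\ref{thm:main} applies.
\end{proof}

For $\beta>0$, let $I_\beta$ and $K_\beta$ be the modified Bessel functions, and define
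\[
\calR_\beta g(r):=\int_0^\infty(rs)^{-\alpha}I_\beta(r\wedge s)K_\beta(r\vee s)\,g(s)\,s^{d-1}\dd s.
\]

\begin{lemma}\label{lem:Bessel}
The operator $\calR_\beta$ is bounded on $X_\circ$ if $-\beta<\eta<\beta+2$. The operator $r^{-2}\calR_\beta$ is bounded on $X_\circ$ if $|\eta|<\beta$.
\end{lemma}

\begin{proof}
Put $x:=r\wedge s$ and $y:=r\vee s$. The standard asymptotics of Bessel functions give
\[
I_\beta(x)K_\beta(y)\lesssim(x/y)^\beta(1+y)^{-1}e^{-(y-x)/2}.
\]
Transferred to $L^p(\frac{\mathrm dr}r)$, the two operators have the kernels
\begin{align*}
(s/r)^{\eta-1}rs\,I_\beta(x)K_\beta(y)&\lesssim(x/y)^{1+\beta-|\eta-1|}\,y\,e^{-(y-x)/2},\\
(s/r)^\eta I_\beta(x)K_\beta(y)&\lesssim(x/y)^{\beta-|\eta|}.
\end{align*}
Both pass Schur's test; for the first, treat $x\le y/2$ and $x>y/2$ separately.
\end{proof}

We also use the skew-product decomposition of Brownian motion; see \cite[Section 7.15]{IM} and \cite{BS}. Let $(R_t)$ be the Bessel process with generator $\partial_r^2+\frac{d-1}r\partial_r$, and let $A_t:=\int_0^tR_s^{-2}\dd s$. For $f\in L^2(\calD)$, $g\ge0$ and $\lambda>0$,
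\begin{equation}\label{eq:skew}
\begin{aligned}
(S_1f)(r\,\cdot)&=\int_0^\infty e^{-t}\,\E^r\big[e^{-A_tL_\Omega}f(R_t\,\cdot)\big]\dd t,\\
\calR_{\sqrt{\lambda+\alpha^2}}\,g(r)&=\int_0^\infty e^{-t}\,\E^r\big[e^{-\lambda A_t}g(R_t)\big]\dd t.
\end{aligned}
\end{equation}
In the rest of the paper $f_n(r):=\langle f(r\,\cdot),\phi_n\rangle$. By \eqref{eq:skew},
\begin{equation}\label{eq:modes}
(S_1f)_n=\calR_{\beta_n}f_n.
\end{equation}

\subsection{The range of weights}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) By Theorem~\ref{thm:main} and scaling, we must decide when $S_1$ is bounded on $X$.

Suppose that $\gamma\in I_p(\Omega)$ and that \eqref{eq:eta} holds. Choose $0<\lambda<\lambda_1$ such that $\beta:=\sqrt{\lambda+\alpha^2}$ still satisfies $-\beta<\eta<\beta+2$. By \eqref{eq:skew} and Lemma~\ref{lem:sphere},
\[
\nrm{(S_1f)(r\,\cdot)}_Y\lesssim\calR_\beta\big(s\mapsto\nrm{f(s\,\cdot)}_Y\big)(r).
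\]
So $S_1$ is bounded by Lemma~\ref{lem:Bessel}.

Conversely, let $X$ be admissible. Lemma~\ref{lem:transfer} gives $\gamma\in I_p(\Omega)$, so that $\phi_1\in Y\cap Y'$. Take $f=g(r)\phi_1(\omega)$ with $0\le g\in C_c(1,2)$ and $g\ne0$. By \eqref{eq:modes}, $\calR_{\beta_1}g\in X_\circ$. For $r<1$ this function is a positive multiple of $r^{-\alpha}I_{\beta_1}(r)\eqsim r^{\lambda_1^*}$. This forces $\lambda_1^*p+\nu+d>0$, which is the first inequality in \eqref{eq:nu}. The same argument on $X'$ gives the second.

The wedge $\calD\times\R^k$ also satisfies \eqref{eq:Hardy}, and $w_{\gamma,\nu}$, extended constantly along $\R^k$, is tempered. The heat semigroup of the wedge is the tensor product of that of $\calD$ with the Gaussian semigroup, so the two have the same norm. Theorem~\ref{thm:main} gives the claim.

(ii) This is Corollary~\ref{cor:universal}.

(iii) Let $\Omega$ be Lipschitz and $\gamma\in I_p(\Omega)$. We may take $\phi_1>0$. Choose $\psi_s\in C_c^\infty(\Omega)$ with $0\le\psi_s\le1$ and $|\Delta\psi_s|\lesssim s^{-2}$, equal to $0$ on $\{\rho_\Omega<s/2\}$ and to $1$ on $\{\rho_\Omega>s\}$. The set $\{\rho_\Omega\le s\}$ has measure $\lesssim s$, so
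\[
\lambda_1\int\phi_1\psi_s=-\int\phi_1\Delta\psi_s\lesssim s^{-2-\gamma/p+1/p'}\nrm{\one_{\{\rho_\Omega\le s\}}\phi_1}_Y.
\]
If $\gamma\le-1-p$, the right-hand side tends to $0$ with $s$, which is impossible. Thus $\gamma>-1-p$, and by duality $\gamma<2p-1$.

For the other inclusions, choose a bounded Lipschitz domain $G$ with $\calD\cap\{\frac12<|x|<3\}\subseteq G\subseteq\calD$. If $\Omega$ is $C^1$, we round off the corners so that $G$ is $C^1$. Let $q=2$ in the Lipschitz case and $1<q<\infty$ in the $C^1$ case. Let $\widetilde H^{s,q}$ be the subspace of the Bessel potential space $H^{s,q}(\R^d)$ of functions supported in $\overline G$. By Jerison and Kenig \cite[Theorems 1.1 and 1.3]{JK},
\[
L_G^{-1}\colon(\widetilde H^{2-s,q'})'\to\widetilde H^{s,q}\quad\text{is bounded for}\quad\tfrac1q<s<1+\tfrac1q.
\]
Hardy's inequality and interpolation give $\nrm{\rho_G^{-\sigma}u}_{L^q}\lesssim\nrm u_{\widetilde H^{\sigma,q}}$ for $0\le\sigma\le2$, and likewise for $q'$. Hence
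\[
\nrm{\rho_G^{-s}L_G^{-1}f}_{L^q}\lesssim\nrm{\rho_G^{2-s}f}_{L^q}.
\]
Since $(\mu+L_G)^{-1}\le L_G^{-1}$, this is \eqref{eq:Poisson} on $L^q(G,\rho_G^\gamma)$ for all $\gamma\in(q-1,2q-1)$. By Theorem~\ref{thm:Poisson} and interpolation, this space is admissible for $-1-q<\gamma<2q-1$. Lemma~\ref{lem:transfer} gives $(-1-q,2q-1)\subseteq I_q(\Omega)$, which settles the $C^1$ case.

In the Lipschitz case, the set of points $(1/p,\gamma/p)$ with $\gamma\in I_p(\Omega)$ is convex by interpolation. We have just shown that it contains the open segment between $(\frac12,\pm\frac32)$. By (ii) it contains the open parallelogram with vertices $(0,0)$, $(0,2)$, $(1,0)$ and $(1,-2)$. It therefore contains the open hexagon spanned by these six points, which is the asserted range.
\end{proof}

\begin{remark}
For $\gamma=0$ we may use the gauges $1$ on $\Omega$ and $|x|$ on $\calD$. Then Theorem~\ref{thm:B}(i), and Theorem~\ref{thm:domain} below, hold for every domain $\Omega$ with $\lambda_1>0$, without \eqref{eq:Hardy}.
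\end{remark}

\subsection{The domain of the operator}

Assume that $\gamma\in I_p(\Omega)$ and that \eqref{eq:nu} holds. We define
\[
\calK:=\big\{r^aV(\log r)\colon V\in W^{2,p}(\R;Y)\cap L^p(\R;\sfD(B))\big\}.
\]
Equivalently, $v\in\calK$ if $r^{-2}v$, $r^{-1}\partial_rv$, $\partial_r^2v$ and $r^{-2}Bv$ all belong to $X$. Let $J:=\{n\colon\lambda_n^*\le a\}$, which is a finite set, and let $\Pi:=\sum_{n\in J}\langle\cdot,\phi_n\rangle\phi_n$. This projection is bounded on $Y$ and on $X$.

\begin{theorem}\label{thm:domain}
A function $u\in X$ belongs to $\sfD(L_X)$ if and only if $(1-\Pi)u\in\calK$ and, for each $n\in J$, the function $c_n:=r^{-\lambda_n^*}u_n$ satisfies
\begin{equation}\label{eq:cn}
r^{\lambda_n^*-1}c_n'\in X_\circ\quad\text{and}\quad r^{\lambda_n^*}c_n''\in X_\circ.
\end{equation}
If $a\ne\lambda_n^*$ for all $n$, then
\begin{equation}\label{eq:sum}
\sfD(L_X)=(\calK\cap X)\oplus\operatorname{span}\{\chi r^{\lambda_n^*}\phi_n\colon n\in J\}.
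\end{equation}
If $J\ne\emptyset$, the restriction of $L_X$ to $\calK\cap X$ has empty resolvent set.
\end{theorem}

\begin{proof}
Let $\mathcal E$ be the space described in the first sentence. Put $\mathcal A:=-\partial_r^2-\frac{d-1}r\partial_r+r^{-2}B$, and let $\mathcal A_n$ be the scalar operator obtained by replacing $B$ with $\lambda_n$. We have
\begin{equation}\label{eq:An}
\mathcal A_n(r^{\lambda_n^*}c)=-r^{\lambda_n^*}\big(c''+\tfrac{2\beta_n+1}rc'\big),
\end{equation}
so $\mathcal A$ maps $\mathcal E$ into $X$.

In Steps 1 and 2, let $u=(1+L_X)^{-1}f$ with $f\in X$, and put $g:=f-u$. By \eqref{eq:modes} and density, $u_n=\calR_{\beta_n}f_n$. Hence $\mathcal A_nu_n=g_n$.

\emph{Step 1: The modes in $J$.} First let $f\in C_c^\infty(\calD)$. Near $0$, the function $c_n$ is a multiple of $r^{-\beta_n}I_{\beta_n}(r)$, so $c_n'=O(r)$. Integrating \eqref{eq:An} gives
\[
r^{\lambda_n^*-1}c_n'(r)=-\int_0^r(s/r)^{2\beta_n+2-\lambda_n^*}g_n(s)\,\frac{\mathrm ds}s.
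\]
On $L^p(\frac{\mathrm dr}r)$ this operator has the kernel $(s/r)^{\beta_n+\eta}\one_{\{s<r\}}$, and $\beta_n+\eta>0$ by \eqref{eq:eta}. Together with \eqref{eq:An}, this bounds both norms in \eqref{eq:cn} by $C\nrm f_X$. By density, \eqref{eq:cn} holds for all $f\in X$.

\emph{Step 2: The remaining modes.} For $n\notin J$ we have $\beta_n>|\eta|$. Consider the operator $B_0:=B+\alpha^2-\eta^2$ on $Y_0:=\ker\Pi\subseteq Y$. Its eigenvalues $\beta_n^2-\eta^2$ are positive. Applying Theorem~\ref{thm:main}(iv) with a cut-off, as in Lemma~\ref{lem:sphere}, shows that $B_0$ is invertible and has a bounded $H^\infty$-calculus of angle zero. Since $Y_0$ is a UMD space, $B_0$ is $R$-sectorial of angle zero \cite[Section 10.3]{HNVW}. For $v=r^aV(\log r)$ with values in $Y_0$,
\[
r^{2-a}\mathcal Av=\big(-V''-2\eta V'+B_0V\big)(\log r).
\]
The symbol $z(\xi):=\xi^2-2i\eta\xi$ satisfies $\operatorname{Re}z\ge0$ and $|\xi z'|\le2|z|$. So the operator-valued Mikhlin theorem \cite[Theorem 5.3.18]{HNVW1} applies to $(1+\xi^2)(z(\xi)+B_0)^{-1}$ and to $B_0(z(\xi)+B_0)^{-1}$. It yields $v\in\calK$ with $\Pi v=0$ and $\mathcal Av=(1-\Pi)g$.

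For $n\notin J$ we have $\mathcal A_n(u_n-v_n)=0$, so $u_n-v_n$ is a linear combination of $r^{-\alpha\pm\beta_n}$. By Lemma~\ref{lem:Bessel}, $r^{-2}(u_n-v_n)\in X_\circ$. No non-zero combination of two distinct powers has this property on all of $\R_+$, so $u_n=v_n$. Lemma~\ref{lem:sphere} now gives $(1-\Pi)u=v$. Thus $\sfD(L_X)\subseteq\mathcal E$.

\emph{Step 3: The reverse inclusion.} Let $u\in\mathcal E$, and put $y:=u-(1+L_X)^{-1}(u+\mathcal Au)$. Then $y\in\mathcal E$ and $(1+\mathcal A_n)y_n=0$. As $y_n\in X_\circ$, the exponentially growing solution is absent, and $y_n=b_nr^{-\alpha}K_{\beta_n}(r)$ with a constant $b_n$.

Suppose $b_n\ne0$. Near $0$, both $r^{-2}y_n$ and $r^{\lambda_n^*-1}(r^{-\lambda_n^*}y_n)'$ have size $r^{-2-\alpha-\beta_n}$. Since $\eta>-\beta_n$, neither lies in $X_\circ$. This contradicts $y\in\mathcal E$, whether or not $n\in J$. Hence $y=0$ and $u\in\sfD(L_X)$.

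\emph{Step 4: The last two assertions.} Clearly $\calK\cap X\subseteq\mathcal E$. For $n\in J$, the function $\chi r^{\lambda_n^*}\phi_n$ lies in $X$ by \eqref{eq:nu}, and hence in $\mathcal E$. No non-trivial combination of these functions lies in $\calK$, because $\lambda_n^*\le a$.

If $\lambda_n^*<a$ and \eqref{eq:cn} holds, the one-dimensional Hardy inequality shows that $c_n(0)$ exists and that $r^{\lambda_n^*-2}(c_n-c_n(0))\in X_\circ$. Thus $r^{\lambda_n^*}(c_n-c_n(0))\phi_n\in\calK$. Since also $(1-\chi)r^{\lambda_n^*}\phi_n\in\calK$, we obtain \eqref{eq:sum}.

If $J\ne\emptyset$, the restriction of $L_X$ to $\calK\cap X$ is proper. Its resolvent set is therefore disjoint from that of $L_X$. It is an open subset of $\mathbb C$ contained in $[0,\infty)$, hence empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Since $J\ne\emptyset$ is equivalent to $\nu\le(2-\lambda_1^*)p-d$, it only remains to show that $\calK=\dot W^{2,p}_\Dir$. By \cite[Theorem B.2]{CLW}, the Laplace--Beltrami operator with domain $W^{2,p}_\Dir(\Omega,\rho_\Omega^\gamma)$ is invertible on $Y$. For $f\in C_c^\infty(\Omega)$ we have $L_\Omega^{-1}f\in W^{2,q}\cap W_0^{1,q}$ for all $q<\infty$. As $\gamma>-1$, this function belongs to $W^{2,p}_\Dir(\Omega,\rho_\Omega^\gamma)$. So the two inverses agree up to sign, and $\sfD(B)=W^{2,p}_\Dir(\Omega,\rho_\Omega^\gamma)$.

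By \cite[Lemma 3.1]{CLW}, the space $W^{2,p}(\R;Y)\cap L^p(\R;\sfD(B))$ is then the weighted space $W^{2,p}_\Dir$ on the cylinder $\R\times\Omega$. By \cite[Section 3.2]{CLW}, the map $V\mapsto r^aV(\log r)$ takes it onto $\dot W^{2,p}_\Dir$.
\end{proof}

\begin{remark}\label{rem:CLW}
The simplest instance of the correction is a planar sector of opening $\kappa\in(\pi,2\pi)$ with $p=2$ and $\gamma=\nu=0$. These parameters are allowed in \cite[Theorem A]{CLW}, but the classical singular function $\chi r^{\pi/\kappa}\sin(\pi\theta/\kappa)$ lies in the domain and not in $W^{2,2}$.

In \cite[Section 4.4]{CLW}, two solutions of the same Poisson equation are identified through an integration by parts. When $J\ne\emptyset$, they can differ by a combination of the harmonic functions $r^{\lambda_n^*}\phi_n$, $n\in J$. This does not affect the extrapolation theorem of that paper, its results on the Poisson equation, or the appendix and the lemmas on function spaces used above.
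\end{remark}

\begin{remark}
On rough cones, Theorem~\ref{thm:Poisson} also gives a description in terms of Sobolev spaces. Since $\rho_\calD^{-2p}w_{\gamma,\nu}=w_{\gamma-2p,\nu-2p}$, estimate \eqref{eq:Poisson} holds exactly when
\[
\gamma,\ \gamma-2p\in I_p(\Omega)\qquad\text{and}\qquad(2-\lambda_1^*)p-d<\nu<(d+\lambda_1^*)p-d.
\]
In this range, $\sfD(L_X)=\{u\in X\colon\rho_\calD^{-2}u,\ \rho_\calD^{-1}Du,\ D^2u\in X\}$.
\end{remark}

\end{document}
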